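\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cCe}{\cC^{\mathrm{e}}}
\newcommand{\cCexp}{\cC^{\mathrm{exp}}}
\newcommand{\cCs}{\cC^{\square}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cQe}{\cQ^{\mathrm{e}}}
\newcommand{\cQexp}{\cQ^{\mathrm{exp}}}
\newcommand{\cQs}{\cQ^{\square}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\llp}{\mathopen{(\!(}}
\newcommand{\rrp}{\mathclose{)\!)}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
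\DeclareMathOperator{\rv}{rv}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[subsubsection]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Motivic functions, interpolation, and non-nullity]{Motivic functions, interpolation, and a short proof of non-nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cluckers and Halupczok that a motivic constructible (exponential) function is determined by its values at points. Value group variables are removed by one interpolation formula, which is insensitive to torsion, and valued field variables by Hensel's lemma. Neither cell decomposition nor parametric rectilinearization is invoked.
\end{abstract}

\maketitle

\section{Introduction}

The motivic integrals of Cluckers and Loeser \cite{CL,CLexp} may depend on parameters, and the result of integrating is then a motivic function of these parameters. Despite its name, such a function is an element of a ring given by generators and relations. Cluckers and Halupczok \cite{CH} attached to it a value at each point and proved that these values determine it. Their theorem is used for the motivic Fundamental Lemma \cite{FLW}, and their notion of evaluation for motivic Mellin transforms \cite{CLNV}.

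In this paper we derive the theorem directly from two classical results: elimination of valued field quantifiers, and semilinearity of Presburger sets.

\subsection{}
The statement is that of \cite[Theorem 1]{CH}. Its terminology is recalled in Section \ref{sec:def}.

\begin{mainthm}\label{thm:main}
Let $\cS$ be as in Convention \ref{conv}, let $X$ be an $\cS$-definable set, and let $\cCs$ be any of $\cC$, $\cCe$, $\cCexp$. Two elements $f$ and $g$ of $\cCs(X)$ are equal if and only if $f(x)=g(x)$ at every point $x$ on $X$.
\end{mainthm}

In \cite{CH}, this theorem is then combined with criteria for integrability to show that relative integrability can be tested in fibers. We do not revisit that second result.

\subsection{}
Two things make Theorem \ref{thm:main} delicate. The value group is always $\ZZ$, so that compactness is available only in the residue field. Moreover, the rings may have torsion, so that an expression $\sum c_{a,b}\,n^a\LL^{bn}$ in a value group variable $n$ need not determine its coefficients: if $2c=0$, then $cn+cn^2=0$.

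The proof in \cite{CH} prepares the function by iterated cell decomposition and parametric rectilinearization, and continues with a triple induction using finite differences. It relies on uniqueness of the coefficients, a mistake noticed by Vermeulen and repaired in the corrigendum \cite{CHcor}. There, one induction shows that the coefficients are torsion, a parallel one treats sums without polynomial factors, and a passage to congruence classes combines the two. To our knowledge, \cite{CH} together with \cite{CHcor} is the only earlier proof.

\subsection{Description of the ideas}
We never try to recover the coefficients. Instead we show that a sum $f$ of the above form satisfies
\[
f=\sum_{j<N} f(\cdot,j)\,u_j
\]
for certain constructible Presburger functions $u_j$ of $n$. This formula is linear in $f$, so it suffices to check it for the monomials $n^a\LL^{bn}$. These are ordinary functions, and for them the formula solves a linear recurrence (Proposition \ref{prop:int}). Torsion therefore plays no role. This replaces the inductions of \cite{CH} and the first two sections of \cite{CHcor}.

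To remove a valued field variable, we write $f=\rho^*F$ by quantifier elimination. Every fiber of $\rho$ contains a point which defines nothing new in the residue field (Proposition \ref{prop:point}), and there the value of $f$ is the same thing as the value of $F$. Exponentials are removed by an explicit inversion formula (Proposition \ref{prop:exp}).

Several ingredients are borrowed. The division into cases, the compactness argument in the residue field, and the set $\widetilde X$ of Proposition \ref{prop:exp} come from \cite{CH}; for the coding of finite sets by averages see also \cite[Lemma 2.5.3]{CHR}. The map $\kappa$ in the inversion formula is in the spirit of the proof of \cite[Lemma 3.1.3]{CLexp}. Controlling a polynomial by the zeros of its derivatives is a standard device in henselian fields, see \cite[Section 3]{Fl}, and our choice of a point in a ball resembles the resolutions of \cite[Section 3]{HK}. The algebra of linear recurrences is classical.

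\section{Definable sets, motivic functions, and evaluation}\label{sec:def}

\subsection{Definable sets}
The Denef--Pas language has sorts $\VF$, $\RF$, $\VG$ for the valued field, the residue field and the value group, linked by the valuation $\ord$ and the angular component $\ac$. Let $\cL$ be an expansion of it by constants, and $\cS$ a collection of $\cL$-structures. An \emph{$\cS$-definable set}, or just a definable set, is a family $X=(X_K)_{K\in\cS}$ given by one $\cL$-formula. A \emph{point} on $X$ is an element of some $X_K$, together with $K$.

\begin{convention}\label{conv}
The collection $\cS$ is nonempty and its members have the form $(k\llp t\rrp,k,\ZZ)$, with $k$ of characteristic zero and with the usual $\ord$ and $\ac$. The residue fields form an elementary class. We use this last requirement only through its consequence:
\begin{itemize}
\item[(C)] Every cover of a definable set $X\subset\RF^m$, $m\ge0$, by definable subsets has a finite subcover.
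\end{itemize}
\end{convention}

This is \cite[Convention 3.1.1]{CH}. The residue fields carry the structure induced by $\cL$, constants included, and (C) is the compactness theorem for them. That is how the convention is used in Case 1 of \cite[Section 5]{CH}; the theorem would be false if only the bare fields were meant (Remark \ref{rem:conv}). Since every integer is definable, (C) implies that a definable function from a subset of $\RF^m$ to $\VG$ takes finitely many values.

Write $\cO=k[[t]]$, and $\bar v$ for the residue of $v\in\cO$. Put $\rv v=(\ac v,\ord v)$ for $v\ne0$, and $\rv 0=(0,0)$. These are the two results that we quote.
\begin{itemize}
\item[(QE)] (\cite{Pas}, in the form of \cite[Theorem 2.1.1]{CL}.) Every $\cL$-formula is equivalent, throughout $\cS$, to a Boolean combination of ring formulas in the sort $\RF$ and Presburger formulas in the sort $\VG$. The variables and constants $v$ of sort $\VF$ enter these only through the components of $\rv P(v)$, for finitely many polynomials $P$ over $\ZZ$.
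\item[(GS)] (\cite{GS}, applied in each orthant.) Every Presburger subset of $\ZZ^r$ is a finite union of images of affine maps $\NN^e\to\ZZ^r$ with integer coefficients, for various $e\ge0$.
\end{itemize}

\subsection{The classes $\cC$, $\cCe$ and $\cCexp$}\label{sec:rings}
Let $\Sigma\subset\ZZ[\LL]$ be the multiplicative set generated by $\LL$ and the $\LL^i-1$ for $i>0$, and put $\bA=\Sigma^{-1}\ZZ[\LL]$. The ring $\cP(X)$ is the $\bA$-algebra of $\bA$-valued functions on the points on $X$ generated by all $\alpha$ and $\LL^\alpha$, for definable $\alpha\colon X\to\VG$. Its subring $\cP^0(X)$ is generated by $\LL$ and the characteristic functions $\one_U$ of definable subsets.

The group $\cQexp(X)$ has generators $[Y,\xi,h]$, where $Y\subset X\times\RF^n$, $\xi\colon Y\to\RF$ and $h\colon Y\to\VF$ are definable. Its relations are:
\begin{itemize}
\item[(R1)] invariance under definable bijections over $X$ respecting $\xi$ and $h$;
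\item[(R2)] additivity for definable partitions of $Y$ into two parts;
\item[(R3)] $[Y,\xi,h+h']=[Y,\xi+\overline{h'},h]$ if $h'$ takes values in $\cO$;
\item[(R4)] $[Y\times\RF,\xi+\eta,h]=0$ if $\eta$ is the last coordinate and $\xi,h$ do not depend on it.
\end{itemize}
Keeping only the generators with $h=0$ and the relations (R1), (R2), (R4) gives $\cQe(X)$. Keeping only those with $\xi=0$, $h=0$ and the relations (R1), (R2) gives $\cQ(X)$. One multiplies generators by taking the fiber product over $X$ and adding the functions. Each of the three rings $\cQs(X)$ is a $\cP^0(X)$-algebra, via $\LL\mapsto[X\times\RF,0,0]$ and $\one_U\mapsto[U,0,0]$, and one sets
\[
\cCs(X)=\cQs(X)\otimes_{\cP^0(X)}\cP(X).
\]
Thus any $f$ in $\cCs(X)$ is a finite sum
\begin{equation}\label{eq:f}
f=\sum_i\,[Y_i,\xi_i,h_i]\otimes H_i,
\end{equation}
where the $H_i$ are polynomials over $\bA$ in the $\alpha_j$ and $\LL^{\alpha_j}$, for some definable $\alpha\colon X\to\VG^s$. We write $E(h)$ for $[X,0,h]$.

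Pull-back along a definable map is given by substitution. For definable $U\subset X$ one has $\cCs(X)=\cCs(U)\times\cCs(X\setminus U)$, so $f$ is zero if its restrictions to the members of a finite definable cover are zero. Two more operations are needed for $\cCexp$ only.

First, put
\[
\kappa[Y,\xi,h]=[h^{-1}(\cO),\,\xi+\bar h,\,0].
\]
This rule takes an instance of (R1), (R2) or (R4) to an instance of the same relation, and it takes both sides of (R3) to the same generator. It thus defines a $\cP^0(X)$-linear map $\cQexp(X)\to\cQe(X)$, and hence a $\cP(X)$-linear map $\kappa\colon\cCexp(X)\to\cCe(X)$. As $\kappa$ is left inverse to $\cQe(X)\to\cQexp(X)$, our $\cQe(X)$ agrees with the subring of $\cQexp(X)$ used in \cite{CH}.

Second, let $\widetilde X\subset X\times\RF^M$ be definable, with projection $p$ to $X$. Regarding a generator over $\widetilde X$ as a generator over $X$ gives the $\cP(X)$-linear push-forward $p_!\colon\cCexp(\widetilde X)\to\cCexp(X)$ of \cite[Section 3.6]{CLexp}.\footnote{It is well defined because $\cP^0(\widetilde X)\otimes_{\cP^0(X)}\cP(X)\to\cP(\widetilde X)$ is bijective. Surjectivity holds since, by (QE), a definable map $\widetilde X\to\VG$ piecewise factors through $p$. An element of the kernel can be written as $\sum\one_{W_i}\otimes H_i$ with disjoint $W_i$, and then $\one_{W_i}\otimes H_i=\one_{W_i}\otimes\one_{p(W_i)}H_i=0$.}

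\subsection{Evaluation in points}
Let $x\in X_K$ be a point, and let $\cL(x)$ be $\cL$ with constants for the coordinates of $x$. The ring $\cCs(\{x\})$ is formed as above, using those $\cL(x)$-expansions of members of $\cS$ which are elementarily equivalent to $(K,x)$. Definable sets for this collection amount to $\cL(x)$-definable sets in $K$. In particular $\cP(\{x\})=\bA$ and $\cP^0(\{x\})=\ZZ[\LL]$, so that
\begin{equation}\label{eq:point}
\cCs(\{x\})=\Sigma^{-1}\cQs(\{x\}).
\end{equation}
The \emph{value} $f(x)\in\cCs(\{x\})$ is obtained by taking fibers over $x$ in \eqref{eq:f}.

Call $f$ \emph{null} if all its values are zero. For a definable map $\rho$, the value $(\rho^*F)(x)$ is the image of $F(\rho(x))$ under the natural map $\cCs(\{\rho(x)\})\to\cCs(\{x\})$. Hence pull-backs of null functions are null. So are their multiples and their images under $\kappa$, since products and $\kappa$ commute with taking fibers.

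\section{The reductions revisited}\label{sec:red}

We identify $\NN$ with the definable set $\VG_{\ge0}$.

\begin{prop}[Interpolation]\label{prop:int}
For each $d\ge0$ there are finitely many functions $u_0,\dots,u_{N-1}$ in $\cP(\NN)$ such that every sequence $w(n)=n^a\LL^{bn}$ with integers $0\le a\le d$ and $|b|\le d$ satisfies
\[
w(n)=\sum_{j<N}w(j)\,u_j(n)\qquad\text{for all }n\in\NN.
\]
\end{prop}

\begin{proof}
Let $N$ be the degree of the monic polynomial $\chi=\prod_{|b|\le d}(T-\LL^b)^{d+1}$ in $\bA[T]$, and define $u_j(n)\in\bA$ by
\[
T^n\equiv\sum_{j<N}u_j(n)\,T^j\pmod{\chi}.
\]
Let $T$ act on sequences by the shift $(Tw)(n)=w(n+1)$. Applied to a polynomial in $n$ times $\LL^{bn}$, the operator $T-\LL^b$ lowers the degree of the polynomial. Hence $\chi w=0$, and $w(n)=(T^nw)(0)=\sum_j u_j(n)w(j)$.

It remains to see that $u_j\in\cP(\NN)$. The differences $\LL^b-\LL^{b'}$, $b\ne b'$, are units of $\bA$. By the Chinese remainder theorem, $\bA[T]/(\chi)$ is the product of the rings $\bA[T]/(T-\LL^b)^{d+1}$, in which
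\[
T^n=\sum_{a\le d}\binom na\LL^{b(n-a)}(T-\LL^b)^a.
\]
So $u_j$ is an $\bA$-linear combination of the functions $\binom na\LL^{bn}$. Finally, substituting $n=a!\,q+i$ in $n(n-1)\cdots(n-a+1)$, for fixed $0\le i<a!$, gives a polynomial in $q$ with all coefficients divisible by $a!$. On each class modulo $a!$, the function $\binom na$ is thus a polynomial over $\ZZ$ in the definable function $\lfloor n/a!\rfloor$. It therefore lies in $\cP(\NN)$.
\end{proof}

\begin{prop}[Choosing a point in a fiber]\label{prop:point}
Let $z$ be a tuple in a structure $K\in\cS$, and let $R\subset\VF_K$ be a subring whose elements are $\cL(z)$-definable. Let $\Pi\subset R[T]$ be finite and stable under differentiation, and let $B\subset\VF_K$ be a nonempty $\cL(z)$-definable fiber of the map $v\mapsto(\rv P(v))_{P\in\Pi}$. Then there is $v\in B$ such that $\rv Q(v)$ is $\cL(z)$-definable for every $Q\in R[T]$.
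\end{prop}

\begin{proof}
For $a\neq b$ in $\VF_K$, put $D(a,b)=a+(b-a)\cO$. Every polynomial $P$ over $\VF_K$ has the following property.
\begin{itemize}
\item[$(*)$] If $\rv P$ is not constant on $D(a,b)$, then some derivative $P^{(i)}$, $i\ge0$, has a zero in $D(a,b)$ and satisfies $\rv P^{(i)}(a)\ne\rv P^{(i)}(b)$.
\end{itemize}
Indeed, after an affine substitution and a scaling of $P$, we may take $a=0$, $b=1$, and $P\in\cO[T]$ with nonzero reduction. This reduction is not constant, since $\rv P$ is not constant on $\cO$; let $i+1$ be its degree. As $k$ has characteristic zero, the reduction of $P^{(i)}$ has degree one. So it takes different values at $0$ and $1$, and its zero lifts by Hensel's lemma.

Applying $(*)$ to the members of $\Pi$ shows that $D(a,b)\subset B$ for all $a\ne b$ in $B$. If $\rv Q$ is constant on $B$ for every $Q\in R[T]$, then these constant values are $\cL(z)$-definable, and any $v\in B$ will do. Otherwise $(*)$ gives a nonzero polynomial in $R[T]$ with a zero in $B$. Let $v$ be the average of its zeros in $B$, which is $\cL(z)$-definable. If there is just one such zero, then $v\in B$. If there are several, they all lie in $D(a,b)$, where $a,b$ are two of them at maximal distance. Nonzero integers are units of $\cO$, so $v\in D(a,b)\subset B$.
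\end{proof}

\begin{prop}[Inversion]\label{prop:exp}
For $f$ in $\cCexp(X)$ there are a definable set $\widetilde X\subset X\times\RF^M$, with projection $p$ to $X$, and a definable function $\gamma\colon\widetilde X\to\VF$ such that
\[
f=p_!\bigl(E(\gamma)\,c\bigr),\qquad\text{where}\quad c=\kappa\bigl(E(-\gamma)\,p^*f\bigr)\in\cCe(\widetilde X).
\]
\end{prop}

\begin{proof}
Write $f$ as in \eqref{eq:f}, and let $G_x$ be the set of all values taken by the $h_i$ over a point $x$. By (QE), the condition $h_i(x,\eta)=v$ involves $v$ only through finitely many $\rv P(x,v)$. These are locally constant in $v$ away from the zeros of the nonzero polynomials among the $P(x,\cdot)$. The unique solution $v$ is therefore one of these zeros. Hence $\#G_x\le M$ for some $M$ independent of $x$, and averages over definable subsets of $G_x$ are uniformly definable.

Replace each value of $h_i$ over $x$ by the average of the elements of $G_x$ congruent to it modulo $\cO$, and adjust $\xi_i$ according to (R3). This leaves $f$ unchanged, and now distinct elements of $G_x$ are incongruent modulo $\cO$.

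Next define $\iota_1,\dots,\iota_M\colon G_x\to k$ by $\iota_j(v)=\ac(v-v')$, where $v'$ is the average of the fiber of $(\iota_1,\dots,\iota_{j-1})$ containing $v$. Nonzero elements with a common angular component cannot sum to zero, so $\iota_j$ splits every such fiber with at least two elements. Thus $\iota=(\iota_1,\dots,\iota_M)$ is injective. Put $\widetilde X=\{(x,\iota(v))\mid v\in G_x\}$ and $\gamma(x,\iota(v))=v$.

By $\cP(X)$-linearity it suffices to check the formula for each $[Y_i,\xi_i,h_i]$ in place of $f$. On $Y_i\times_X\widetilde X$, the difference $h_i-\gamma$ lies in $\cO$ exactly on the set $Y_i'$ where it is zero. So $c=[Y_i',\xi_i,0]$ and $E(\gamma)c=[Y_i',\xi_i,h_i]$. Since $Y_i'$ projects bijectively onto $Y_i$, the push-forward is $[Y_i,\xi_i,h_i]$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Evaluation is additive, so we have to show that a null function is zero.

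\begin{proof}[Proof of Theorem \ref{thm:main} for $\cC$ and $\cCe$]
Let $\cCs$ be $\cC$ or $\cCe$, and let $f\in\cCs(X)$ be null. Write $f$ as in \eqref{eq:f}, with all $h_i=0$. By the \emph{data} of $f$ we mean the set $X$, the graphs of the $\xi_i\colon Y_i\to\RF$, and the graph of $\alpha$.

\medskip
\textbf{Case 1.} $X\subset\RF^m$.
\medskip

By (C), $\alpha$ takes finitely many values. After multiplying $f$ by an element of $\Sigma$, which is a unit, we may therefore assume that $f=q\otimes1$ with $q\in\cQs(X)$. Let $x$ be a point on $X$. By \eqref{eq:point} there is $\sigma\in\Sigma$ such that $(\sigma q)(x)=0$ in $\cQs(\{x\})$.

Represent $\sigma q$ by a formal sum of generators. Its fiber over $x$ is then a finite integer combination of relations, whose sets and maps are given by $\cL$-formulas with parameter $x$. That these formulas define instances of the relations, and that the generators which cancel are equal, is a first order condition on $x$. Let $U\subset X$ be the set it defines. Over $U$, the same formulas show that $\sigma q|_U=0$, so $f|_U=0$. The sets $U$ obtained from all points $x$ cover $X$. By (C) finitely many of them do, and $f=0$.

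\medskip
\textbf{Case 2.} $X\subset\RF^m\times\VG^r$.
\medskip

By (QE), the data are Boolean combinations of definable conditions on the $\RF$-variables and Presburger conditions on the $\VG$-variables. We may take the latter without parameters, since a constant term of sort $\VG$ has only finitely many values by (C). Partition $\RF^m$ according to the conditions which involve only its own coordinates, and likewise $\ZZ^r$. Restricting to one product of pieces, we may assume that $X=U\times V$, that the $(Y_i,\xi_i)$ are pulled back from $U\subset\RF^m$, and that $\alpha$ is a Presburger function on $V\subset\ZZ^r$.

By (GS) for the graph of $\alpha$, the set $V$ is covered by the images of finitely many affine maps $\theta\colon\NN^e\to V$ for which $\alpha\circ\theta$ is affine with integer coefficients. Each $\theta$ has a definable section over its image, given by the lexicographically least preimage. So it suffices to show that each $(\mathrm{id}_U\times\theta)^*f$ is zero. We may thus assume that $X=U\times\NN^e$ and that $f$ is a finite sum
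\[
f=\sum_l c_l\,w_l,\qquad c_l\in\cCs(U),
\]
where each $w_l$ has the form $\prod_{i}n_i^{a_i}\LL^{b_in_i}$.

Apply Proposition \ref{prop:int} in each variable, with $d$ bounding all $a_i$ and $|b_i|$. For $j\in\{0,\dots,N-1\}^e$, put $u_j(n)=\prod_iu_{j_i}(n_i)$. Then $w_l=\sum_jw_l(j)u_j$ holds at every point, and hence in the ring of functions $\cP(X)$. Therefore, in $\cCs(X)$,
\[
f=\sum_j\Bigl(\sum_l c_l\,w_l(j)\Bigr)u_j=\sum_jf(\cdot,j)\,u_j,
\]
where $f(\cdot,j)\in\cCs(U)$ is the pull-back of $f$ along $\zeta\mapsto(\zeta,j)$. Each $f(\cdot,j)$ is null, hence zero by Case 1. So $f=0$.

\medskip
\textbf{Case 3.} $X\subset\VF^\ell\times\RF^m\times\VG^r$.
\medskip

We use induction on $\ell$, starting from Case 2. Let $\ell>0$ and write the coordinates as $(v,y)$, with $v$ a single $\VF$-variable. By (QE), the data can be defined by formulas which involve $(v,y)$ only through
\[
\rho(v,y)=\bigl((\rv P(v,y))_{P\in\Pi},\;y\bigr).
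\]
Here $\Pi$ is a finite set of polynomials over $\ZZ$ in $v$, the $\VF$-coordinates of $y$ and the $\VF$-constants. Enlarge $\Pi$ to make it stable under $\partial/\partial v$. The same formulas define data on $\rho(X)$, and thus an element $F\in\cCs(\rho(X))$ with $f=\rho^*F$. As $\rho(X)$ has only $\ell-1$ valued field coordinates, it suffices to show that $F$ is null.

Let $z$ be a point on $\rho(X)$, in a structure $K$, with last component $y$. Let $R$ be the ring generated by the $\VF$-coordinates of $y$ and the $\VF$-constants, and let $B=\{v\in\VF_K\mid\rho(v,y)=z\}$. Choose $v\in B$ as in Proposition \ref{prop:point}. Then $x=(v,y)$ lies on $X$, because $X$ is among the data.

By (QE), an $\cL(x)$-definable subset of $k^n$ is definable from $y$ and finitely many $\rv Q(v)$ with $Q\in R[T]$. So it is $\cL(z)$-definable. The converse holds because $z=\rho(x)$. Now the generators and relations of $\cQs$ over a point involve nothing but definable subsets of the powers of $k$. By \eqref{eq:point}, the natural map $\cCs(\{z\})\to\cCs(\{x\})$ is therefore an isomorphism. It sends $F(z)$ to $f(x)=0$, so $F(z)=0$.
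\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\cCexp$]
If $f$ is null, then so is the function $c=\kappa(E(-\gamma)p^*f)$ of Proposition \ref{prop:exp}. The theorem for $\cCe$ gives $c=0$, and hence $f=p_!(E(\gamma)c)=0$.
\end{proof}

\begin{remark}\label{rem:conv}
The following example, which is not needed for the proof, shows why Convention \ref{conv} must take the constants into account. Let $\cL$ have one constant $c$, of sort $\VF$. Let $k$ run over the algebraically closed fields of characteristic zero, and $c$ over $1,4,9,\dots$. The bare residue fields then form an elementary class. On $X=\RF^0$, the element $q=[\{\eta\mid\eta^2=\bar c\},0,0]-2$ has null image in $\cC(X)$.

This image is not zero. Since $\rv P(c)=(P(\bar c),0)$ for $P\in\ZZ[T]$, (QE) shows that $\cC(X)=\Sigma^{-1}\cQ(X)$ and that definable subsets of $\RF^n$ are given by ring formulas in $\bar c$. Suppose that $\sigma q=0$ with $\sigma\in\Sigma$. As in Case 1, this is witnessed by a first order condition on $\bar c$ in algebraically closed fields. The condition holds for infinitely many integers, hence for all but finitely many, and so for some $-m^2\ne0$. It then holds for $-m^2$ in $\overline{\FF}_p$ for all large $p$. Definable bijections commute with Frobenius, so we may count $\FF_p$-points. For large $p\equiv3\pmod4$ this gives $-2\sigma(p)=0$, which is false.
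\end{remark}

\end{document}
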